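\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,paralist}
\usepackage{hyperref}

\newcommand{\g}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\lesa}{\lesssim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setdefaultenum{(i)}{(a)}{1}{A}

\begin{document}

\title[The massless cubic Dirac equation]{A short proof of global well-posedness for the massless cubic Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
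We give a short proof of the theorem of Bournaveas and Candy that the massless Soler and Thirring models are globally well-posed, with scattering, for small data in $\dot{H}^{\frac{n-1}{2}}(\RR^n)$, $n=2,3$. The proof uses neither null frame spaces nor bilinear restriction theory, and it has no angular or modulation decompositions. Its main ingredient is a bound on how the bilinear $L^2$ null form estimate is distributed over disjoint time intervals. This bound follows from conservation of charge, finite speed of propagation and a $TT^*$ argument.
\end{abstract}

\maketitle

\tableofcontents

%----------------------------------------------------------------------%
\section{Introduction}
%----------------------------------------------------------------------%

Let $n=2,3$. This article concerns the massless case $m=0$ of the Cauchy problem
\begin{equation}\label{eqn-NLD}
   -i\gamma^\mu\p_\mu\psi+m\psi=F(\psi),\qquad \psi(0)=\psi_0 .
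\end{equation}
The unknown $\psi$ maps $\RR^{1+n}$ to $\CC^N$, with $N=2$ for $n=2$ and $N=4$ for $n=3$, and the $\gamma^\mu$ are the Dirac matrices for the metric $\operatorname{diag}(1,-1,\dots,-1)$. Writing $\overline{\psi}=\psi^\dagger\gamma^0$, the nonlinearity is that of Soler \cite{Soler} or of Thirring \cite{Thirring},
\begin{equation}\label{eqn-F}
   F(\psi)=(\overline{\psi}\psi)\psi\qquad\text{or}\qquad F(\psi)=(\overline{\psi}\gamma^\mu\psi)\gamma_\mu\psi .
\end{equation}
The Sobolev exponent singled out by scaling is $s_c=\frac{n-1}{2}$.

Well-posedness above this exponent was studied by Escobedo-Vega \cite{EV} and Machihara-Nakanishi-Ozawa \cite{MNO} for $n=3$, and by Pecher \cite{Pecher} for $n=2$. Machihara-Nakamura-Nakanishi-Ozawa \cite{MNNO} reached $H^1(\RR^3)$ for data with some angular regularity. The small data problem at the critical exponent was solved by Bejenaru-Herr \cite{BH1,BH2} for $m>0$, and by Bournaveas-Candy \cite{BC} for $m=0$. These papers construct versions of Tataru's null frame spaces \cite{Tataru}. Candy-Herr \cite{CH2} later found a second proof, uniform in $m$, which works in the atomic spaces $U^p$. It relies on the atomic bilinear restriction estimates of Candy \cite{Candy}, which in turn are proved with Tao's wave tables and induction on scales \cite{Tao1}.

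Our purpose is to give an elementary proof of the following result, which is \cite[Theorem 1.1]{BC}. We abbreviate $\mc{H}^s=\dot{H}^{s_c}\cap\dot{H}^s(\RR^n)$.

\begin{theorem}[Bournaveas-Candy]\label{thm-main}
Suppose that $n\in\{2,3\}$, $m=0$, $s\g s_c$, and that $F$ is one of the nonlinearities \eqref{eqn-F}. Then there is an $\epsilon>0$ with the following property. For every $\psi_0\in\mc{H}^s$ with $\|\psi_0\|_{\dot{H}^{s_c}}<\epsilon$, the problem \eqref{eqn-NLD} has a solution $\psi\in C(\RR,\mc{H}^s)$ satisfying
$$ \sup_{t\in\RR}\|\psi(t)\|_{\mc{H}^s}\lesa\|\psi_0\|_{\mc{H}^s}. $$
This solution is the unique limit of smooth solutions, and the map $\psi_0\mapsto\psi$ is continuous. There are solutions $\psi_{\pm\infty}\in C(\RR,\mc{H}^s)$ of $\gamma^\mu\p_\mu\psi_{\pm\infty}=0$ for which
$$ \|\psi(t)-\psi_{\pm\infty}(t)\|_{\mc{H}^s}\to0\qquad\text{as } t\to\pm\infty. $$
\end{theorem}

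\begin{remark}
The proof also covers the nonlinearities containing $\gamma^5$ that are listed in \cite{BC}; see Theorem \ref{thm-general}. It uses $m=0$ in an essential way, and it does not recover the massive results of \cite{BH1,BH2,CH2}.
\end{remark}

\begin{remark}
Besides basic Fourier analysis and Sobolev embedding, we use three classical facts without proof: finite speed of propagation, local existence for smooth data, and, for $n=3$ only, the non-endpoint Strichartz estimates \eqref{eqn-strichartz}.
\end{remark}

The difficulty in Theorem \ref{thm-main} is that free waves with data in $\dot{H}^{s_c}$ need not belong to $L^2_tL^\infty_x$. The first step of the proof is to find a replacement for this norm. For a time interval $I$, let $\|\psi\|_{M(I)}$ be the largest $L^2(I\times\RR^n)$ norm of a null form between $\psi$ and a free wave of unit charge. The classical null form estimate, which goes back to Klainerman-Machedon \cite{KM}, says that $\|v\|_{M(\RR)}\lesa\|v(0)\|_{\dot{H}^{s_c}}$ for free waves $v$. We prove that for any disjoint intervals $I_j$,
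\begin{equation}\label{eqn-intro-key}
   \Big(\sum_j\|v\|_{M(I_j)}^{10}\Big)^{\frac1{10}}\lesa\|v(0)\|_{\dot{H}^{s_c}} .
\end{equation}
The reason is geometric. By finite speed of propagation, $\|v\|_{M(I)}$ is attained, up to a constant, on a single space-time cube of side $|I|$. The wave $v$ is an average of functions that are constant on null hyperplanes. Only a small proportion of the null hyperplanes through a point can meet a small distant cube, and so distant cubes see almost orthogonal parts of $v$.

The second step is to measure a solution by the $\frac53$-variation of its profile, that is, of the solution pulled back by the linear flow. The increment of the profile over $I$ is bounded by the $L^2(I\times\RR^n)$ norm of one null form, multiplied by the $M(I)$ norm of the remaining factor. Since $\frac12+\frac1{10}=\frac35$, these increments are summable in $\ell^{\frac53}$. Since $\frac53<2$, the estimate \eqref{eqn-intro-key} passes from free waves to functions with such a profile, and the argument closes. This reasoning applies when the highest frequency lies inside the null form. For $n=2$ that can always be arranged by Cramer's rule. For $n=3$ one further term remains, and we integrate it by parts in time.

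Several ideas here come from earlier work. The use of the Fierz identities, and of plane waves together with the flux through null hyperplanes, is taken from \cite[Section 1.1]{BC}; see also Tataru \cite{Tataru} and Klainerman-Rodnianski \cite{KR}. A different physical space treatment of free Dirac waves was recently given by Li \cite{Li}. The closest relatives of \eqref{eqn-intro-key} concern transverse waves of dyadic frequencies. They are the divisibility of the bilinear $L^2$ estimate in Tao \cite{Tao2} (see also Sterbenz-Tataru \cite{ST}), and the estimates of Candy \cite{Candy} in which the high frequency factor lies in $U^b$ with $b>2$. Candy-Herr \cite{CH1,CH2} discovered that estimates of this kind can replace null frame spaces, and they use an exponent below $2$ in \cite{CH2}. Our transference lemma is the embedding $V^p\subset U^2$, $p<2$, of Koch-Tataru \cite{KoT} and Hadac-Herr-Koch \cite{HHK}, and the integration by parts is a normal form argument in the sense of Shatah \cite{Shatah}. What we add is the direct proof of \eqref{eqn-intro-key} and the short route from it to the cubic estimate. Because \eqref{eqn-intro-key} holds without frequency localisation, the low frequency factors never have to be summed.

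The article is arranged as follows. Subsection \ref{subsec-structure} describes the null structure and proves two facts about free waves. Sections \ref{sec-notation} and \ref{sec-spaces} fix the notation and the norms. Section \ref{sec-linear} states the linear estimates, from which the bilinear and cubic estimates are derived in Sections \ref{sec-bilinear} and \ref{sec-cubic}. Theorem \ref{thm-main} is proved in Section \ref{sec-gwp}, and \eqref{eqn-intro-key} in Section \ref{sec-key}.

\subsection{Structure of the Dirac equation}\label{subsec-structure}

Put $\alpha^j=\gamma^0\gamma^j$ and $L=\p_t+\alpha\cdot\nabla$, so that the equation reads $L\psi=i\gamma^0F(\psi)$. Let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. For $n=2$ we have $\gamma^0=\sigma^3$ and $\alpha^j=\sigma^j$. For $n=3$, after a constant unitary change of basis,
$$ \alpha^j=\begin{pmatrix}\sigma^j&0\\0&-\sigma^j\end{pmatrix},\qquad \gamma^0=E+E^\dagger,\qquad\text{where}\quad E=\begin{pmatrix}0&\Id\\0&0\end{pmatrix}. $$
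We call a matrix \emph{null} if it anticommutes with every $\alpha^j$. Examples are $\gamma^0$ and, for $n=3$, the matrices $E$ and $\gamma^0\gamma^5$. If $A$ is null then so is $A^\dagger$.

For the Soler model, $\gamma^0F(\psi)=(\psi^\dagger\gamma^0\psi)\gamma^0\psi$. For the Thirring model, $\gamma^0F(\psi)=|\psi|^2\psi-\sum_{j=1}^n(\psi^\dagger\alpha^j\psi)\alpha^j\psi$. The Fierz identity $\sum_{j=1}^3(z^\dagger\sigma^jz)\sigma^j=2zz^\dagger-|z|^2\Id$, valid for $z\in\CC^2$, turns this into
$$ \gamma^0F(\psi)=\begin{cases}(\psi^\dagger\gamma^0\psi)\gamma^0\psi& n=2,\\ 2(\psi^\dagger E^\dagger\psi)E\psi+2(\psi^\dagger E\psi)E^\dagger\psi\qquad& n=3.\end{cases} $$
Both models are therefore of the form
\begin{equation}\label{eqn-general}
   L\psi=\sum_k(\psi^\dagger A_k\psi)B_k\psi,\qquad\psi(0)=\psi_0,
\end{equation}
with finitely many null matrices $A_k$, $B_k$. Theorem \ref{thm-main} is contained in the next statement, in which $H^\infty=\bigcap_kH^k(\RR^n)$ and $C_b$ denotes bounded continuous functions with the supremum norm.

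\begin{theorem}\label{thm-general}
Given $n\in\{2,3\}$ and $s\g s_c$, there is an $\epsilon>0$ such that the following holds for $\mc{B}=\{\psi_0\in\mc{H}^s:\|\psi_0\|_{\dot{H}^{s_c}}<\epsilon\}$.
\begin{enumerate}
\item If $\psi_0\in\mc{B}\cap H^\infty$, the smooth solution $\psi$ of \eqref{eqn-general} is global.
\item The map $\psi_0\mapsto\psi$ has a unique continuous extension $\mc{B}\to C_b(\RR,\mc{H}^s)$, and this extension is Lipschitz on bounded sets.
\item For each $\psi_0\in\mc{B}$, the function $\psi$ solves \eqref{eqn-general} in the sense of distributions, $\|\psi(t)\|_{\mc{H}^s}\les2\|\psi_0\|_{\mc{H}^s}$ for all $t$, and $e^{t\alpha\cdot\nabla}\psi(t)$ converges in $\mc{H}^s$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

Let $\mc{U}(t)=e^{-t\alpha\cdot\nabla}$. A \emph{free wave} is a function $\mc{U}(t)f$ with $f\in L^2$. For $\omega\in\sph^{n-1}$, the matrices $\Pi_{\pm\omega}=\frac12(\Id\pm\alpha\cdot\omega)$ are complementary orthogonal projections, and $A\Pi_\omega=\Pi_{-\omega}A$ whenever $A$ is null.

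\begin{lemma}\label{lem-plane}
\leavevmode
\begin{enumerate}
\item For $f\in H^\infty$ there is a function $g:\sph^{n-1}\times\RR\to\CC^N$ with $\|g\|_{L^2}\lesa\|f\|_{\dot{H}^{s_c}}$ and
$$ \mc{U}(t)f(x)=\int_{\sph^{n-1}}\Pi_\omega\,g(\omega,x\cdot\omega-t)\,d\omega. $$
\item If $u$ is a free wave, $A$ is null, $\omega\in\sph^{n-1}$ and $h\in L^2(\RR,\CC^N)$, then
$$ \big\|u^\dagger A\,\Pi_\omega h(x\cdot\omega-t)\big\|_{L^2(\RR^{1+n})}\les|A|\,\|u(0)\|_{L^2}\|h\|_{L^2}, $$
where $|A|$ is the operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i):} The symbol of $\mc{U}(t)$ is $e^{-it|\xi|}\Pi_{\xi/|\xi|}+e^{it|\xi|}\Pi_{-\xi/|\xi|}$. In the Fourier inversion formula write $\xi=r\omega$, with $r>0$ in the first term and $r<0$ in the second. This gives the representation with
$$ g(\omega,a)=(2\pi)^{-n}\int_\RR e^{ira}\,\widehat{f}(r\omega)\,|r|^{n-1}\,dr. $$
By Plancherel's theorem in $a$, $\|g\|_{L^2}^2$ is a constant multiple of $\int|\xi|^{n-1}|\widehat{f}(\xi)|^2\,d\xi$.

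\textbf{(ii):} By density and Fatou's lemma we may take $u(0)\in C_0^\infty$. Let $a\in\RR$ and $0<c<1$. The support of $u$ meets the region between the hyperplanes $t=0$ and $t=c\,x\cdot\omega-a$ in a bounded set. Hence the conservation law $\p_t|u|^2+\sum_j\p_j(u^\dagger\alpha^ju)=0$ and the divergence theorem give
$$ \|u(0)\|_{L^2}^2=\int_{\RR^n}\big[u^\dagger(\Id-c\,\alpha\cdot\omega)u\big](c\,x\cdot\omega-a,x)\,dx. $$
Now $\Id-c\,\alpha\cdot\omega=(1-c)\Pi_\omega+(1+c)\Pi_{-\omega}\g\Pi_{-\omega}$. Letting $c\to1$, Fatou's lemma yields
$$ \int_{\RR^n}|\Pi_{-\omega}u(x\cdot\omega-a,x)|^2\,dx\les\|u(0)\|_{L^2}^2. $$
Multiply by $|h(a)|^2$, integrate in $a$, and use $u^\dagger A\Pi_\omega=(\Pi_{-\omega}u)^\dagger A$.
\end{proof}

%----------------------------------------------------------------------%
\section{Notation}\label{sec-notation}
%----------------------------------------------------------------------%

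Throughout, $s\g s_c$. We set $\|f\|_{\dot{H}^r}=\||\nabla|^rf\|_{L^2}$ and $\|f\|_{\mc{H}^s}=\|f\|_{\dot{H}^{s_c}}+\|f\|_{\dot{H}^s}$. The space $\mc{H}^s$ is complete, embeds in $L^{2n}$, and contains $H^\infty$ as a dense subspace.

We work on a time interval $J=[-T,T]$, and space-time norms are taken over $J\times\RR^n$ unless another domain is shown. A function is called \emph{smooth} if it belongs to $C^\infty(J,H^\infty)$. A \emph{partition} $(I_j)$ is a division of $J$ into finitely many intervals of positive length. Implicit constants may depend on $s$ and on the null matrices in a statement, but never on $T$.

The letter $\lambda$ ranges over $2^\ZZ$. Fix a real radial function $\rho\in C_0^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\les1$, and put
$$ \widehat{f_{\les\lambda}}(\xi)=\rho(\xi/\lambda)\widehat{f}(\xi),\qquad f_\lambda=f_{\les\lambda}-f_{\les\lambda/2}. $$
Fourier supports always refer to the spatial variable. By Bernstein's inequality, the dyadic expansion of a product of two or three smooth functions converges absolutely in every $C(J,H^k)$. It will therefore be enough to estimate finite dyadic sums.

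If $r>0$ and each $f^\lambda$ has Fourier support in $\{|\xi|\lesa\lambda\}$, then
\begin{equation}\label{eqn-sum}
   \Big\|\sum_\lambda f^\lambda\Big\|_{\dot{H}^r}^2\lesa\sum_\lambda\lambda^{2r}\|f^\lambda\|_{L^2}^2 .
\end{equation}
This follows from the Cauchy-Schwarz inequality at each $\xi$, since $\sum_{\lambda\gtrsim|\xi|}\lambda^{-2r}\lesa|\xi|^{-2r}$. For $n=3$ we also use the Sobolev and Bernstein inequalities
\begin{equation}\label{eqn-sobolev}
   \|f\|_{L^3}\lesa\|f\|_{\dot{H}^{\frac12}},\qquad\|f\|_{L^6}\lesa\|f\|_{\dot{H}^1},\qquad\|f_{\les\lambda}\|_{L^\infty}\lesa\lambda^{\frac12}\|f\|_{\dot{H}^1}.
\end{equation}

%----------------------------------------------------------------------%
\section{Function spaces}\label{sec-spaces}
%----------------------------------------------------------------------%

The norms below serve only to state a priori bounds for smooth functions, so we need no completeness or duality theory for them.

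\subsection{The solution norm}

For smooth $G$ and $\psi$ define
\begin{align*}
   \|G\|_{\mc{N}^s}&=\sup_{(I_j)}\bigg(\sum_j\Big\|\int_{I_j}\mc{U}(-t)G(t)\,dt\Big\|_{\dot{H}^s}^{\frac53}\bigg)^{\frac35}+(n-2)\|G\|_{L^2_t\dot{H}^{s-\frac12}_x},\\
   \|\psi\|_{X^s}&=\|\psi(0)\|_{\dot{H}^s}+\|L\psi\|_{\mc{N}^s},
\end{align*}
where the supremum is over all partitions. Note that the second term of the $\mc{N}^s$ norm is absent for $n=2$. Since $\p_t(\mc{U}(-t)\psi)=\mc{U}(-t)L\psi$, the first term of $\|L\psi\|_{\mc{N}^s}$ is the $\frac53$-variation in $\dot{H}^s$ of the profile $\mc{U}(-t)\psi(t)$. In particular
\begin{equation}\label{eqn-energy}
   \|\psi\|_{L^\infty_t\dot{H}^s_x}\les\|\psi\|_{X^s}.
\end{equation}

\begin{lemma}[Transference]\label{lem-transference}
Let $\|\cdot\|_Y$ be a seminorm on the piecewise continuous maps $J\to H^\infty$ which is continuous with respect to some norm $L^\infty_tH^l_x$. Assume that
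\begin{equation}\label{eqn-square}
   \Big\|\sum_j\ind_{I_j}(t)\phi^j\Big\|_Y^2\les\sum_j\|\phi^j\|_Y^2
\end{equation}
for all partitions and all smooth $\phi^j$. If $\|\mc{U}(t)f\|_Y\les\Lambda\|f\|_{\dot{H}^s}$ for all $f\in H^\infty$, then $\|\psi\|_Y\les C\Lambda\|\psi\|_{X^s}$ for all smooth $\psi$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\|\psi\|_{X^s}=1$ and $w(t)=\mc{U}(-t)\psi(t)$. For $k\g0$ build a partition from left to right. A new interval starts as soon as $w$ has moved a distance $2^{-k}$ in $\dot{H}^s$ from its value at the start of the current interval, or a time $2^{-k}|J|$ has passed. As the $\frac53$-variation of $w$ is at most $1$, there are at most $2^{5k/3}+2^k+1$ intervals. Let $w_k$ be the step function that agrees with $w$ at their left endpoints, and let $w_{-1}=0$.

The difference $w_k-w_{k-1}$ has $O(2^{5k/3})$ steps, and its values have $\dot{H}^s$ norm $O(2^{-k})$. Therefore \eqref{eqn-square} gives
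$$ \|\mc{U}(t)(w_k-w_{k-1})\|_Y\lesa\Lambda\,2^{5k/6}2^{-k}=\Lambda\,2^{-k/6}. $$
The mesh of the partitions tends to zero, so $w_k\to w$ in $L^\infty_tH^l_x$. The lemma follows by summing in $k$.
\end{proof}

In each application, the continuity hypothesis is immediate from Bernstein's inequality because $J$ is bounded. Each seminorm will be built from norms $L^p_t$ with $p\g2$ by taking suprema and $\ell^q$ sums with $q\g2$. Such a seminorm satisfies \eqref{eqn-square}, by the triangle inequality in $L^{p/2}$ and $\ell^{q/2}$.

\subsection{The multiplier norm}

For an interval $I\subset J$ let
$$ \|\psi\|_{M(I)}=\sup_{u,A}\|u^\dagger A\psi\|_{L^2(I\times\RR^n)},\qquad\|\psi\|_{\mc{M}}=\sup_{(I_j)}\Big(\sum_j\|\psi\|_{M(I_j)}^{10}\Big)^{\frac1{10}}. $$
The first supremum is over free waves $u$ with $\|u(0)\|_{L^2}\les1$ and null matrices $A$ with $|A|\les1$. We call such pairs $(u,A)$ \emph{admissible}. Clearly $\|\psi\|_{M(J)}\les\|\psi\|_{\mc{M}}\les\|\psi\|_{L^2_tL^\infty_x}$.

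The seminorm $M(I)$ is invariant under spatial translations, so Minkowski's inequality gives
\begin{equation}\label{eqn-M-low}
   \|\psi_{\les\lambda}\|_{M(I)}\lesa\|\psi\|_{M(I)} .
\end{equation}
If $W$ is scalar valued and $B$ is null, then pairing with a unit vector of $L^2$ shows that
\begin{equation}\label{eqn-M-dual}
   \Big\|\int_I\mc{U}(-t)(WB\psi)\,dt\Big\|_{L^2}\les|B|\,\|W\|_{L^2(I\times\RR^n)}\|\psi\|_{M(I)}.
\end{equation}

%----------------------------------------------------------------------%
\section{Linear Estimates}\label{sec-linear}
%----------------------------------------------------------------------%

The following theorem takes the place of the $L^2_tL^\infty_x$ estimate.

\begin{theorem}[Multiplier bound]\label{thm-key}
For $f\in H^\infty$ we have $\|\mc{U}(t)f\|_{\mc{M}}\lesa\|f\|_{\dot{H}^{s_c}}$.
\end{theorem}

The proof, given in Section \ref{sec-key}, depends only on Lemma \ref{lem-plane} and finite speed of propagation.

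For $n=3$ we also need the Strichartz estimates for the wave equation \cite{GV,KeT}. If $2<p\les\infty$, $\frac1p+\frac1q=\frac12$, and $f$ has Fourier support in $\{|\xi|\approx\lambda\}$, they state that $\|e^{\pm it|\nabla|}f\|_{L^p_tL^q_x(\RR^{1+3})}\lesa\lambda^{2/p}\|f\|_{L^2}$. In particular
\begin{equation}\label{eqn-strichartz}
   \|\mc{U}(\pm t)f\|_{L^6_tL^3_x}\lesa\lambda^{\frac13}\|f\|_{L^2},\qquad\|\mc{U}(\pm t)f\|_{L^3_tL^6_x}\lesa\lambda^{\frac23}\|f\|_{L^2}.
\end{equation}

\begin{corollary}\label{cor-linear}
Every smooth $\psi$ satisfies
\begin{equation}\label{eqn-X-controls-M}
   \|\psi\|_{\mc{M}}\lesa\|\psi\|_{X^{s_c}} .
\end{equation}
If $n=3$, then also
\begin{equation}\label{eqn-X-controls-S}
   \Big(\sum_\lambda\lambda^{2s-\frac23}\|\psi_\lambda\|_{L^6_tL^3_x}^2\Big)^{\frac12}\lesa\|\psi\|_{X^s}.
\end{equation}
\end{corollary}

\begin{proof}
For free waves these bounds follow from Theorem \ref{thm-key} and \eqref{eqn-strichartz}. Now apply Lemma \ref{lem-transference}.
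\end{proof}

%----------------------------------------------------------------------%
\section{Bilinear Estimates}\label{sec-bilinear}
%----------------------------------------------------------------------%

In this section $A$ is null and $\phi$, $\psi$ are smooth. Since $|\phi^\dagger A\psi|=|\psi^\dagger A^\dagger\phi|$, the order of the two factors does not matter.

\begin{theorem}\label{thm-bilinear}
For $c\in\{\frac12,1\}$,
$$ \Big(\sum_\lambda\lambda^{2s}\|\phi_\lambda^\dagger A\psi_{\les c\lambda}\|_{L^2_{t,x}}^2\Big)^{\frac12}\lesa\|\phi\|_{X^s}\|\psi\|_{X^{s_c}}. $$
\end{theorem}

\begin{proof}
Fix $\psi$ and regard the left-hand side as a seminorm in $\phi$. If $\phi$ is a free wave, then so is $\phi_\lambda$, and \eqref{eqn-M-low} and \eqref{eqn-X-controls-M} give
$$ \|\phi_\lambda^\dagger A\psi_{\les c\lambda}\|_{L^2_{t,x}}\lesa\|\phi_\lambda(0)\|_{L^2}\|\psi\|_{M(J)}\lesa\|\phi_\lambda(0)\|_{L^2}\|\psi\|_{X^{s_c}}. $$
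Square sum in $\lambda$ and apply Lemma \ref{lem-transference}.
\end{proof}

\begin{corollary}\label{cor-bilinear}
Let $n=3$ and $V=\phi^\dagger A\psi$. Then
\begin{align}
   \|V\|_{L^2_t\dot{H}^s_x}&\lesa\|\phi\|_{X^s}\|\psi\|_{X^1}+\|\phi\|_{X^1}\|\psi\|_{X^s},\label{eqn-V-s}\\
   \|\nabla_{t,x}V\|_{L^2_{t,x}}&\lesa\|\phi\|_{X^1}\|\psi\|_{X^1}.\label{eqn-V-grad}
\end{align}
\end{corollary}

\begin{proof}
We have $V=\sum_\lambda(\phi_\lambda^\dagger A\psi_{\les\lambda}+\phi_{\les\lambda/2}^\dagger A\psi_\lambda)$, so \eqref{eqn-V-s} follows from \eqref{eqn-sum} and Theorem \ref{thm-bilinear}. The case $s=1$ bounds $\nabla_xV$. For $\p_tV$ it suffices by symmetry to consider
$$ (\p_t\phi)^\dagger A\psi=(L\phi)^\dagger A\psi-(\alpha\cdot\nabla\phi)^\dagger A\psi. $$
The first term has $L^2_{t,x}$ norm $\lesa\|L\phi\|_{L^2_tL^3_x}\|\psi\|_{L^\infty_tL^6_x}\lesa\|\phi\|_{X^1}\|\psi\|_{X^1}$, by \eqref{eqn-sobolev} and \eqref{eqn-energy}. If $\phi$ is a free wave, then so is $\alpha\cdot\nabla\phi$, and the second term has norm $\lesa\|\phi(0)\|_{\dot{H}^1}\|\psi\|_{M(J)}$. Lemma \ref{lem-transference} and \eqref{eqn-X-controls-M} then give the bound for general $\phi$.
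\end{proof}

%----------------------------------------------------------------------%
\section{Cubic Estimates}\label{sec-cubic}
%----------------------------------------------------------------------%

In this section $A$ and $B$ are null and all functions are smooth.

\begin{theorem}\label{thm-cubic}
We have
\begin{align*}
   \|(\phi^\dagger A\chi)B\psi\|_{\mc{N}^s}\lesa{}&\|\phi\|_{X^s}\|\chi\|_{X^{s_c}}\|\psi\|_{X^{s_c}}+\|\phi\|_{X^{s_c}}\|\chi\|_{X^s}\|\psi\|_{X^{s_c}}\\
   &+\|\phi\|_{X^{s_c}}\|\chi\|_{X^{s_c}}\|\psi\|_{X^s}.
\end{align*}
\end{theorem}

We need two lemmas. The first applies when the scalar factor carries the highest frequency.

\begin{lemma}\label{lem-high-low}
Let $c\in\{\frac12,1,4\}$, and let $W^\lambda$ be scalar valued with Fourier support in $\{|\xi|\les4\lambda\}$. Then
$$ \Big\|\sum_\lambda W^\lambda B\psi_{\les c\lambda}\Big\|_{\mc{N}^s}\lesa\Big(\sum_\lambda\lambda^{2s}\|W^\lambda\|_{L^2_{t,x}}^2\Big)^{\frac12}\|\psi\|_{X^{s_c}}. $$
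\end{lemma}

\begin{proof}
Let $G$ be the sum on the left, and put $a(I)^2=\sum_\lambda\lambda^{2s}\|W^\lambda\|_{L^2(I\times\RR^n)}^2$. By \eqref{eqn-sum}, \eqref{eqn-M-dual} and \eqref{eqn-M-low},
$$ \Big\|\int_I\mc{U}(-t)G\,dt\Big\|_{\dot{H}^s}\lesa a(I)\,\|\psi\|_{M(I)}. $$
For any partition we have $\sum_ja(I_j)^2=a(J)^2$. Since $\frac35=\frac12+\frac1{10}$, H\"older's inequality bounds the first term of $\|G\|_{\mc{N}^s}$ by a multiple of $a(J)\|\psi\|_{\mc{M}}$, and \eqref{eqn-X-controls-M} applies. If $n=3$, then $s-\frac12>0$, and \eqref{eqn-sum} and \eqref{eqn-sobolev} give $\|G\|_{L^2_t\dot{H}^{s-1/2}_x}\lesa a(J)\|\psi\|_{L^\infty_t\dot{H}^1_x}$, which bounds the second term.
\end{proof}

The second lemma uses the fact that a null matrix reverses the linear flow, so that a slowly varying potential is non-resonant.

\begin{lemma}\label{lem-low-high}
Let $n=3$ and let $V$ be scalar valued. Then
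$$ \Big\|\sum_\lambda V_{\les\lambda/8}B\psi_\lambda\Big\|_{\mc{N}^s}\lesa\|\nabla_{t,x}V\|_{L^2_{t,x}}\|\psi\|_{X^s}. $$
\end{lemma}

\begin{proof}
Let $G$ be the sum on the left. By \eqref{eqn-sum} and \eqref{eqn-sobolev} we have $\|G(t)\|_{\dot{H}^{s-1/2}}\lesa\|V(t)\|_{\dot{H}^1}\|\psi(t)\|_{\dot{H}^s}$, which bounds the second term of $\|G\|_{\mc{N}^s}$.

For the first term, fix $\lambda$ and an interval $I\subset J$. Let
$$ h=V_{\les\lambda/8}\,\psi_\lambda,\qquad R=\big(\p_tV_{\les\lambda/8}+\alpha\cdot\nabla V_{\les\lambda/8}\big)\psi_\lambda . $$
Both functions have Fourier support in $\{\frac\lambda4\les|\xi|\les3\lambda\}$, and $Lh=R+V_{\les\lambda/8}L\psi_\lambda$. As $\mc{U}(-t)B=B\,\mc{U}(t)$, we have to estimate $\int_I\mc{U}(t)h\,dt$. Put $\eta(t)=\min\{1,\lambda\dist(t,\p I)\}$ for $t\in I$. Integrating the identity $\p_t(\mc{U}(t)\eta h)=\mc{U}(t)(L-2\alpha\cdot\nabla)(\eta h)$ over $I$ gives
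$$ \int_I\mc{U}(t)h\,dt=\int_I\mc{U}(t)(1-\eta)h\,dt+\tfrac12(\alpha\cdot\nabla)^{-1}\int_I\mc{U}(t)\big(\eta'h+\eta Lh\big)\,dt. $$
At these frequencies $(\alpha\cdot\nabla)^{-1}$ has norm $O(\lambda^{-1})$ on $L^2$. The functions $1-\eta$ and $\lambda^{-1}|\eta'|$ are at most $1$ and vanish outside a set of measure $2\lambda^{-1}$. We apply H\"older's inequality in time to the two terms containing them, and the dual of the second estimate in \eqref{eqn-strichartz} to $\eta R$. With all norms taken over $I\times\RR^3$, this gives
\begin{align*}
   \Big\|\int_I\mc{U}(t)h\,dt\Big\|_{L^2}
   &\lesa\lambda^{-\frac13}\|h\|_{L^{3/2}_tL^2_x}+\lambda^{-\frac13}\|R\|_{L^{3/2}_tL^{6/5}_x}+\lambda^{-1}\|V_{\les\lambda/8}L\psi_\lambda\|_{L^1_tL^2_x}\\
   &\lesa\lambda^{-\frac13}\big(\|V\|_{L^2_tL^6_x}+\|\nabla_{t,x}V\|_{L^2_{t,x}}\big)\|\psi_\lambda\|_{L^6_tL^3_x}\\
   &\qquad+\lambda^{-1}\|V_{\les\lambda/8}\|_{L^2_tL^\infty_x}\|L\psi_\lambda\|_{L^2_{t,x}}.
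\end{align*}
By \eqref{eqn-sobolev}, this is at most a multiple of $\|\nabla_{t,x}V\|_{L^2(I\times\RR^3)}\,b_\lambda(I)$, where
$$ b_\lambda(I)=\lambda^{-\frac13}\|\psi_\lambda\|_{L^6_tL^3_x(I\times\RR^3)}+\lambda^{-\frac12}\|L\psi_\lambda\|_{L^2(I\times\RR^3)}. $$
Hence \eqref{eqn-sum} yields
$$ \Big\|\int_I\mc{U}(-t)G\,dt\Big\|_{\dot{H}^s}\lesa\|\nabla_{t,x}V\|_{L^2(I\times\RR^3)}\,\|\lambda^sb_\lambda(I)\|_{\ell^2_\lambda}. $$
Let $I$ run through a partition. The first factor on the right has $\ell^2_j$ norm $\|\nabla_{t,x}V\|_{L^2(J\times\RR^3)}$. For the second, note that $\|b_\lambda(I_j)\|_{\ell^{10}_j}\les b_\lambda(J)$. By Minkowski's inequality, \eqref{eqn-X-controls-S} and the definition of $X^s$,
$$ \|\lambda^sb_\lambda(I_j)\|_{\ell^{10}_j\ell^2_\lambda}\les\|\lambda^sb_\lambda(J)\|_{\ell^2_\lambda}\lesa\|\psi\|_{X^s}. $$
H\"older's inequality in $j$ completes the proof.
\end{proof}

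\begin{proof}[Proof of Theorem \ref{thm-cubic}]
\textbf{Case 1: $n=3$.} With $V=\phi^\dagger A\chi$ we have
$$ VB\psi=\sum_\lambda V_\lambda B\psi_{\les4\lambda}+\sum_\lambda V_{\les\lambda/8}B\psi_\lambda. $$
The first sum is bounded by Lemma \ref{lem-high-low} and \eqref{eqn-V-s}, and the second by Lemma \ref{lem-low-high} and \eqref{eqn-V-grad}.

\textbf{Case 2: $n=2$.} Every null matrix is a multiple of $\sigma^3$, so it suffices to consider $\mc{T}(\phi,\chi,\psi)=(\phi^\dagger\sigma^3\chi)\sigma^3\psi$. For $z=(z_1,z_2)\in\CC^2$ let $z^c=(z_2^*,z_1^*)$, where $*$ is complex conjugation. Then $y^\dagger\sigma^3z=\det(z,y^c)$. Cramer's rule $\det(x,y)z=\det(z,y)x+\det(x,z)y$, applied to $(x,y,z)=(\chi,\phi^c,\psi)$, becomes
\begin{equation}\label{eqn-cramer}
   \mc{T}(\phi,\chi,\psi)=\mc{T}(\phi,\psi,\chi)+\mc{T}(\psi^c,\chi,\phi^c).
\end{equation}
The antilinear isometry $z\mapsto z^c$ commutes with $\sigma^1$ and $\sigma^2$. Hence $\psi\mapsto\psi^c$ commutes with $L$ and $\mc{U}(t)$, and preserves the $X^s$ norms. It also commutes with the frequency projections, whose kernels are real.

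Sorting the terms by their highest frequency gives
\begin{align*}
   \mc{T}(\phi,\chi,\psi)={}&\sum_\lambda\mc{T}(\phi_\lambda,\chi_{\les\lambda},\psi_{\les\lambda})+\sum_\lambda\mc{T}(\phi_{\les\lambda/2},\chi_\lambda,\psi_{\les\lambda})\\
   &+\sum_\lambda\mc{T}(\phi_{\les\lambda/2},\chi_{\les\lambda/2},\psi_\lambda).
\end{align*}
Apply \eqref{eqn-cramer} to the last sum. In each of the four sums that result, the factor of frequency $\lambda$ is one of the first two arguments of $\mc{T}$. Take $W^\lambda$ to be the null form of these two arguments, and apply Lemma \ref{lem-high-low} followed by Theorem \ref{thm-bilinear}.
\end{proof}

%----------------------------------------------------------------------%
\section{Proof of Global Well-posedness}\label{sec-gwp}
%----------------------------------------------------------------------%

We recall the classical local theory, which follows from Picard iteration in $H^2$, the inequality $\|fg\|_{H^k}\lesa\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}$ and Gronwall's lemma. For $\psi_0\in H^\infty$, the problem \eqref{eqn-general} has a unique solution in $C^\infty((-T^*,T^*),H^\infty)$ with $T^*>0$ maximal. If $T^*<\infty$, then this solution is unbounded on $(-T^*,T^*)\times\RR^n$.

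\begin{proof}[Proof of Theorem \ref{thm-general}]
\textbf{(i):} Let $\psi_0\in\mc{B}\cap H^\infty$. For $T<T^*$ and $r\in\{s_c,s,2\}$, let $a_r(T)$ be the $X^r$ norm of $\psi$ on $[-T,T]$. It is finite, and for $T<T'<T^*$ we have
$$ 0\les a_r(T')-a_r(T)\les\|L\psi\|_{L^1_t\dot{H}^r_x(T\les|t|\les T')}+\|L\psi\|_{L^2_t\dot{H}^{r-1/2}_x(T\les|t|\les T')}. $$
Thus $a_r$ is continuous, with $a_r(0)=\|\psi_0\|_{\dot{H}^r}$. Theorem \ref{thm-cubic} gives
$$ a_r(T)\les\|\psi_0\|_{\dot{H}^r}+C\,a_{s_c}(T)^2\,a_r(T). $$
Suppose that $8C\epsilon^2\les1$. As long as $a_{s_c}(T)\les2\epsilon$, we obtain
\begin{equation}\label{eqn-apriori}
   a_r(T)\les2\|\psi_0\|_{\dot{H}^r},\qquad r\in\{s_c,s,2\},
\end{equation}
and in particular $a_{s_c}(T)<2\epsilon$. By continuity, \eqref{eqn-apriori} holds for all $T<T^*$. Since $s_c<\frac n2<2$, we have $\mc{H}^2\subset L^\infty$. So $\psi$ is bounded by \eqref{eqn-energy}, and $T^*=\infty$.

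\textbf{(ii):} Let $\psi'$ be a second solution with data $\psi_0'\in\mc{B}\cap H^\infty$, and let $d_r$ be the $X^r$ norm of $\psi-\psi'$ on $[-T,T]$. Each term in the difference of the nonlinearities contains a factor $\psi-\psi'$. For $r\in\{s_c,s\}$, Theorem \ref{thm-cubic} and \eqref{eqn-apriori} therefore give
$$ d_r\les\|\psi_0-\psi_0'\|_{\dot{H}^r}+C'\epsilon^2d_r+C'\epsilon\big(\|\psi_0\|_{\dot{H}^r}+\|\psi_0'\|_{\dot{H}^r}\big)d_{s_c}. $$
Decrease $\epsilon$ so that $6C'\epsilon^2\les1$. Taking $r=s_c$ shows that $d_{s_c}\les2\|\psi_0-\psi_0'\|_{\dot{H}^{s_c}}$. Taking $r=s$ and letting $T\to\infty$, we conclude that
$$ \sup_{t\in\RR}\|\psi(t)-\psi'(t)\|_{\mc{H}^s}\lesa\big(1+\|\psi_0\|_{\dot{H}^s}+\|\psi_0'\|_{\dot{H}^s}\big)\|\psi_0-\psi_0'\|_{\mc{H}^s}. $$
As $\mc{B}\cap H^\infty$ is dense in $\mc{B}$, this proves (ii).

\textbf{(iii):} For smooth data the bound follows from \eqref{eqn-energy} and \eqref{eqn-apriori}. The estimate \eqref{eqn-apriori} also shows that $\mc{U}(-t)\psi(t)$ has finite $\frac53$-variation in $\mc{H}^s$ on the whole line. Hence it satisfies the Cauchy criterion as $t\to\pm\infty$. Both the bound and the existence of these limits are preserved under convergence in $C_b(\RR,\mc{H}^s)$. So is the equation, because $\mc{H}^s\subset L^{2n}$ and the nonlinearities then converge in $L^\infty_tL^{2n/3}_x$.
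\end{proof}

Theorem \ref{thm-main} follows, with $\psi_{\pm\infty}(t)=\mc{U}(t)\lim_{\tau\to\pm\infty}\mc{U}(-\tau)\psi(\tau)$.

%----------------------------------------------------------------------%
\section{The Multiplier Bound}\label{sec-key}
%----------------------------------------------------------------------%

\begin{proof}[Proof of Theorem \ref{thm-key}]
Let $v=\mc{U}(t)f$. We show that any $K$ disjoint intervals $I_1,\dots,I_K\subset J$, with lengths $\ell_j>0$, satisfy
\begin{equation}\label{eqn-K}
   \sum_{j=1}^K\|v\|_{M(I_j)}\lesa K^{\frac78}\|f\|_{\dot{H}^{s_c}}.
\end{equation}
This implies the theorem. Indeed, given a partition, \eqref{eqn-K} shows that the $K$th largest of the numbers $\|v\|_{M(I_j)}$ is $\lesa K^{-1/8}\|f\|_{\dot{H}^{s_c}}$, and $\sum_KK^{-10/8}<\infty$.

\medskip
\textbf{Step 1: Localisation to cubes.} Let $t_j$ be the midpoint of $I_j$, and tile $\RR^n$ by cubes $Q$ of side $\ell_j$. Given an admissible pair $(u,A)$, let $u_Q$ be the free wave with $u_Q(t_j)=\ind_{3Q}u(t_j)$, where $3Q$ is the concentric cube of side $3\ell_j$. By finite speed of propagation, $u=u_Q$ on $I_j\times Q$. Hence
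$$ \|u^\dagger Av\|_{L^2(I_j\times\RR^n)}^2=\sum_Q\|u_Q^\dagger Av\|_{L^2(I_j\times Q)}^2,\qquad\sum_Q\|u_Q(0)\|_{L^2}^2\les3^n. $$
It follows that there are an admissible pair $(u_j,A_j)$ and a single cube $Q_j$ of side $\ell_j$ with
$$ \|v\|_{M(I_j)}\lesa\|u_j^\dagger A_jv\|_{L^2(I_j\times Q_j)}. $$
Define linear operators $S_j:L^2(\sph^{n-1}\times\RR,\CC^N)\to L^2(\RR^{1+n})$ by
$$ S_jg(t,x)=\ind_{I_j\times Q_j}(t,x)\int_{\sph^{n-1}}u_j^\dagger(t,x)A_j\Pi_\omega\,g(\omega,x\cdot\omega-t)\,d\omega. $$
By Lemma \ref{lem-plane}(i), the estimate \eqref{eqn-K} will follow once we prove, for every $g$, that
\begin{equation}\label{eqn-S-sum}
   \sum_{j=1}^K\|S_jg\|_{L^2}\lesa K^{\frac78}\|g\|_{L^2}.
\end{equation}

\medskip
\textbf{Step 2: Almost orthogonality.} For a closed set $\Omega\subset\sph^{n-1}\times\RR$, let $\ind_\Omega$ also denote multiplication by its indicator function. Apply the Cauchy-Schwarz inequality in $\omega$, and then Lemma \ref{lem-plane}(ii) for each $\omega$. This gives the operator norm bound
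\begin{equation}\label{eqn-S-Omega}
   \|S_k\ind_\Omega\|^2\les\sup_{t\in I_k,\ x\in\RR^n}\big|\{\omega\in\sph^{n-1}:(\omega,x\cdot\omega-t)\in\Omega\}\big|.
\end{equation}
In particular $\|S_k\|\lesa1$. We claim that
\begin{equation}\label{eqn-orth}
   \|S_kS_j^*\|\lesa\Big(1+\frac{\dist(I_j,I_k)}{\ell_j}\Big)^{-\frac14}.
\end{equation}
We may assume that $d=\dist(I_j,I_k)\g4\ell_j$. Let $x_j$ be the centre of $Q_j$, and set
$$ \Omega_j=\big\{(\omega,a):|a-(x_j\cdot\omega-t_j)|\les2\ell_j\big\}. $$
On $I_j\times Q_j$ we have $|t-t_j|+|x-x_j|\les2\ell_j$, so $S_j=S_j\ind_{\Omega_j}$. Consequently $S_kS_j^*=S_k\ind_{\Omega_j}S_j^*$, and it is enough to bound $\|S_k\ind_{\Omega_j}\|$. For $\Omega=\Omega_j$, the set of directions in \eqref{eqn-S-Omega} is
$$ \big\{\omega\in\sph^{n-1}:|(x-x_j)\cdot\omega-(t-t_j)|\les2\ell_j\big\}. $$
Since $|t-t_j|\g d$, this set is empty unless $|x-x_j|\g d/2$. In that case it lies between two parallel hyperplanes at distance at most $8\ell_j/d$. A slab of width $\delta$ meets $\sph^1$ in a set of length $O(\delta^{1/2})$, and it meets $\sph^2$ in a set of area at most $2\pi\min\{\delta,2\}=O(\delta^{1/2})$. Thus $\|S_k\ind_{\Omega_j}\|^2\lesa(\ell_j/d)^{1/2}$, which proves \eqref{eqn-orth}.

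\medskip
\textbf{Step 3: Summation.} Choose unit vectors $h_j\in L^2(\RR^{1+n})$ with $\langle S_jg,h_j\rangle=\|S_jg\|_{L^2}$. Then
$$ \Big(\sum_j\|S_jg\|_{L^2}\Big)^2\les\|g\|_{L^2}^2\Big\|\sum_jS_j^*h_j\Big\|_{L^2}^2\les2\|g\|_{L^2}^2\sum_j\sum_{k:\,\ell_k\g\ell_j}\|S_kS_j^*\|, $$
where we used $\|S_kS_j^*\|=\|S_jS_k^*\|$. Fix $j$. Among the intervals of length at least $\ell_j$, the $i$th one to the right of $I_j$ is at distance at least $(i-1)\ell_j$ from $I_j$. The same is true on the left. By \eqref{eqn-orth}, the inner sum is therefore
$$ \lesa1+\sum_{i=1}^Ki^{-\frac14}\lesa K^{\frac34}. $$
The double sum is thus $O(K^{7/4})$, and \eqref{eqn-S-sum} follows.
\end{proof}

\end{document}
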